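# Counting unlabeled regular graphs in quasi-polynomial time, and cubic graphs in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed $k\ge3$, we compute the number of unlabeled $k$-regular graphs on $n$ vertices in time $\exp O((\log n)^{\pi(k-1)})$, where $\pi$ is the prime-counting function. The best previous bound was $\exp O(\sqrt n)$. For $k=3$ the time is polynomial, which proves the first open case of a conjecture of Pak. The method applies to all bounded-degree coloured graphs defined by conditions on neighbourhoods. We prove that all such classes can be counted in polynomial time if and only if every #P function can be computed in time $2^{O(N)}$. We also count unlabeled digraphs of fixed outdegree, and all unlabeled graphs, in time $\exp o(\sqrt n)$.

## 1. Introduction

### Previous results

Let $G$ be a species with no structures on sets of size greater than $k$. Travis [T] enumerated two kinds of unlabeled objects:

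- *$G$-graphs*: multigraphs with a $G$-structure on the half-edges at each vertex;
- *$G$-digraphs*: digraphs with a $G$-structure on the out-neighbours of each vertex.

His main applications are $k$-regular multigraphs and digraphs in which every outdegree is $k$. His method can exclude loops from graphs, but not multiple edges. Like the classical methods [R, HP], it sums over cycle types, of which there are $\exp\Theta(\sqrt n)$.

Robinson and Wormald [RW] counted unlabeled simple cubic graphs. For simple $k$-regular graphs with $k$ fixed, Cheng and Xu [CX] recently gave an algorithm with running time $\exp O(\sqrt n)$. I know of no better bound for any $k\ge3$. Nor do I know a bound below $\exp\Theta(\sqrt n)$ for digraphs of outdegree $k\geq2$, or for Wilf's problem [W] of counting all unlabeled graphs.

Labeled $k$-regular graphs can be counted in polynomial time, since their counting sequence is P-recursive [G]. Pak [P, §1.3] conjectured that unlabeled $k$-regular graphs can also be counted in polynomial time for every fixed $k$. The cases $k\le2$ are elementary.

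### New results

Fix $k\ge2$ and a finite set $Q$ of colours. A **local class** $\mathcal C$ assigns a $Q$-sorted species $G_c$ to each $c\in Q$. That is, $G_c$ is a functor from finite $Q$-coloured sets, with colour-preserving bijections, to finite sets. We require $G_c[U]=\emptyset$ when $|U|>k$.

A **$\mathcal C$-graph** is a simple graph in which each vertex $v$ has a colour $c(v)$ and carries an element of $G_{c(v)}[N(v)]$, where $N(v)$ is its set of neighbours. The colouring need not be proper. For $\mathbf n\in\mathbb N^Q$, let $a_{\mathcal C}(\mathbf n)$ be the number of isomorphism classes of $\mathcal C$-graphs with $n_c$ vertices of each colour $c$. We write $|\mathbf n|$ for the sum of the entries of a vector.

The class is **plain** if every $G_c[U]$ has at most one element. A plain class just lists, for each colour, the permitted multisets of neighbouring colours. Regular graphs form a plain class with one colour.

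A prime $p$ is **critical** if some structure in some $G_c[U]$ has an automorphism of order $p$ that fixes a point of $U$. Every critical prime is at most $k-1$.

All running times are deterministic and are measured in bit operations. Implied constants may depend on the fixed class or function.

**Theorem 1.** *Let $\mathcal C$ be a local class with at most $d$ critical primes, where $d\ge1$. All the numbers $a_{\mathcal C}(\mathbf n)$ with $|\mathbf n|\le n$ can be computed in time $\exp O((\log n)^d)$.*

**Corollary 2.** *For fixed $k\ge3$, the number of unlabeled simple $k$-regular graphs on $n$ vertices can be computed in time*
$$\exp O\big((\log n)^{\pi(k-1)}\big).$$
*The same bound holds for graphs with a prescribed degree sequence of maximum at most $k$, for Travis's $G$-graphs with or without loops, and for the connected members of these families. In particular, Pak's conjecture holds for $k=3$, and time $n^{O(\log n)}$ suffices for $k=4,5$.*

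I do not prove Pak's conjecture for $k\ge4$. The next theorem shows exactly what would be needed to make the exponent in Theorem 1 independent of the class.

**Theorem 3.** *For each $\beta\ge1$, the following are equivalent.*

*(a) For every local class $\mathcal C$, the numbers $a_{\mathcal C}(\mathbf n)$ with $|\mathbf n|\le n$ can be computed in time $\exp O((\log n)^\beta)$.*

*(b) The same holds for every plain local class.*

*(c) Every function in #P can be computed in time $\exp O(N^\beta)$ on inputs of length $N$.*

Take $\beta=1$. Then (c) implies Pak's conjecture. Conversely, the extension of his conjecture to plain local classes implies $\mathsf{NP}\subseteq\mathsf{DTIME}(2^{O(N)})$.

Travis's digraphs have unbounded indegree, so Theorem 1 does not cover them. For these we prove a weaker improvement.

**Theorem 4.** *Fix $0<\gamma<1/4$. The number of unlabeled $G$-digraphs on $n$ vertices, with or without loops, can be computed in time*
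$$\exp O\Big(\sqrt n\; e^{-\gamma\sqrt{\log n\,\log\log n}}\Big).$$
*So can the number of all unlabeled simple graphs on $n$ vertices.*

The main observation behind Theorem 1 concerns the orbits of an automorphism on the directed edges of a connected $\mathcal C$-graph. Their lengths differ only by powers of critical primes, and by a bounded ratio at each vertex. Burnside's sum therefore splits into systems with short-range interactions on $d$-dimensional grids of side $O(\log n)$.

Several tools are borrowed. The edge-orbit count in Section 2 is classical [HP, CX]. The Gaussian formula there extends the labeled formulas of Caizergues and de Panafieu [CP] and Evnin and Horinouchi [EH]. Grouping integers by their large prime factors is familiar from counting problems on the divisor graph [M].

## 2. A formula for simple graphs

A *kind* is a pair $s=(a,c)$ consisting of a cycle length $a\ge1$ and a colour $c$. For kinds $s=(a,c)$ and $s'=(b,c')$, put
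$$j(s,s')=\operatorname{lcm}(a,b)/a .$$
Call $(s,s')$ *admissible* if $j(s,s')\le k$ and $j(s',s)\le k$. Each kind belongs to $O(1)$ admissible pairs.

For each admissible ordered pair and each $1\le r\le k$, introduce a variable $y_{s,s',r}$. Its **level** is $\operatorname{lcm}(a,b)$. Define
$$D=\frac12\sum_{s,s',r}\frac{(-1)^{r-1}\gcd(a,b)}{r}\,
\frac{\partial^2}{\partial y_{s,s',r}\,\partial y_{s',s,r}},
\qquad \langle f\rangle=(e^Df)\big|_{y=0}.$$
The functional $\langle\cdot\rangle$ is defined on polynomials in $y$, and we apply it coefficientwise to power series in other variables. Exponentials of linear forms are eigenfunctions of $D$, so
$$\Big\langle\exp\sum\xi_{s,s',r}\,y_{s,s',r}\Big\rangle
=\exp\Big(\frac12\sum\frac{(-1)^{r-1}\gcd(a,b)}r\,\xi_{s,s',r}\,\xi_{s',s,r}\Big).\tag{1}$$

The *type* of a colour-preserving permutation is $\mu=(\mu_{c,j})$, where $\mu_{c,j}$ counts its $j$-cycles of colour $c$. Let $\operatorname{fix}G_c[\mu]$ be the number of $G_c$-structures fixed by such a permutation. Write $x^\mu=\prod x_{c,j}^{\mu_{c,j}}$, and put
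$$B_a(x)=\begin{cases}(1+x^2)^{-1/2}&a\text{ odd},\\ (1+x)(1+x^2)^{-1}&a\text{ even}.\end{cases}$$
For $s=(a,c)$, define the polynomial
$$T_s(y)=\sum_\mu \operatorname{fix}G_c[\mu]\;[x^\mu]\;B_a(x_{c,1})
\exp\Big(\sum_{s'=(b,c'),\,r}y_{s,s',r}\,x_{c',j(s,s')}^{\,r}\Big).\tag{2}$$

**Proposition 5.** *With one variable $t_c$ for each colour,*
$$\sum_{\mathbf n}a_{\mathcal C}(\mathbf n)\,t^{\mathbf n}=\langle\exp W\rangle,
\qquad W=\sum_{s=(a,c)}\frac{t_c^a}{a}\,T_s .$$

*Proof.* Let $\sigma$ be a colour-preserving permutation with $m_s$ cycles of kind $s$. The proportion of such permutations in $\prod_c\mathfrak S_{n_c}$ is $\prod_s(a^{m_s}m_s!)^{-1}$. By Burnside's lemma, it suffices to show that $\sigma$ fixes exactly $\langle\prod_sT_s^{m_s}\rangle$ $\mathcal C$-graphs.

Choose a vertex $v_C$ in each cycle $C$. A fixed $\mathcal C$-graph consists of an invariant simple graph together with, for each $C$, a structure on $N(v_C)$ fixed by $\sigma^{|C|}$. We record the type of $\sigma^{|C|}$ on $N(v_C)$ using variables $x_{C,c,j}$.

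An invariant edge set is a union of orbits of vertex pairs. These orbits are as follows.

- Between distinct cycles $C,C'$ of kinds $s=(a,c)$ and $s'=(b,c')$, there are $\gcd(a,b)$ orbits. Each adds to $N(v_C)$ one cycle of $\sigma^a$, of colour $c'$ and length $j(s,s')$. If $(s,s')$ is not admissible, the degree bound excludes these orbits.
- Within a cycle $C$ of length $a$, there are $\lfloor(a-1)/2\rfloor$ orbits that give $v_C$ two neighbours. If $a$ is even, one more orbit gives it one neighbour. All these neighbours are fixed by $\sigma^a$.

The invariant graphs that use only admissible pairs therefore have generating polynomial
$$\prod_{\{C,C'\}}\big(1+x_{C,c',j(s,s')}\,x_{C',c,j(s',s)}\big)^{\gcd(a,b)}
\prod_C(1+x_{C,c,1}^2)^{a/2}B_a(x_{C,c,1}).\tag{3}$$
The first product runs over admissible pairs of distinct cycles.

In (1), take
$$\xi_{s,s',r}=\sum_{C\text{ of kind }s}x_{C,c',j(s,s')}^{\,r}.$$
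By the series for $\log(1+x)$, the right side of (1) equals (3) without the factors $B_a$, modulo $(k+1)$-st powers of the variables. The diagonal terms $C=C'$ give the factors $(1+x_{C,c,1}^2)^{a/2}$.

Now multiply by the factors $B_a$ and, for each $C$, apply $\sum_\mu\operatorname{fix}G_c[\mu]\,[x_C^\mu]$. Only exponents at most $k$ matter. On the right we obtain the number of fixed $\mathcal C$-graphs. On the left the exponential factors over the cycles, and we obtain $\langle\prod_sT_s^{m_s}\rangle$. ∎

For simple $k$-regular graphs there is one colour, and (2) becomes
$$T_a=[x^k]\,B_a(x)\exp\sum_{b,r}y_{a,b,r}\,x^{rb/\gcd(a,b)}.$$

## 3. Proof of Theorem 1

Let $\mathcal P$ be a set of $d$ primes containing all the critical primes. The **rough part** of a positive integer is its largest divisor with no prime factor in $\mathcal P$. We assume throughout that $n$ is large.

**Lemma 6.**

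*(i) Every monomial of $T_{(a,c)}$ has degree at most $k$. The levels of its variables lie in $[a,ka]$ and all have the same rough part.*

*(ii) Each level has $O(1)$ variables. There are $O((\log n)^d)$ levels at most $kn$ with a given rough part. Any interval $[\ell,k\ell]$ contains $O((\log n)^{d-1})$ of them.*

*Proof.* (i) Consider a summand of (2) with $\operatorname{fix}G_c[\mu]\ne0$. Its degree is at most the number of cycles in $\mu$, which is at most $k$. Each of its variables has level $aj$ for some cycle length $j$ occurring in $\mu$. It remains to show that any two such lengths $i,j$ have the same rough part.

Let $g$ be an automorphism of type $\mu$ of a $G_c$-structure. Suppose a prime $p$ divides $j$ to a higher power than it divides $i$. Then $g^i$ has a fixed point, and it has a cycle of length $j/\gcd(i,j)$, which is divisible by $p$. Some power of $g^i$ therefore has order $p$ and a fixed point. Hence $p$ is critical.

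(ii) A variable of level $\ell$ has $a=\ell/j$ and $b=\ell/j'$ with $j,j'\le k$. So there are at most $k^3|Q|^2$ such variables.

A level with a given rough part is determined by the exponents of the $d$ primes in $\mathcal P$, each of which is $O(\log n)$. Once $d-1$ exponents are chosen, at most $1+\log_2k$ values of the last one put the level in $[\ell,k\ell]$. ∎

**Factorization.** Discard all terms of total $t$-degree greater than $n$. Then $W$ has $O(n)$ terms and involves only levels at most $kn$. By Lemma 6(i),
$$W=W_0+\sum_\rho W_\rho,$$
where $W_0$ collects the terms with no $y$-variable and $W_\rho$ collects the other terms whose levels have rough part $\rho$.

Each term of $D$ involves a single level, so we can write $D=\sum_\ell D_\ell$. Let $E_\ell$ be the operator that applies $e^{D_\ell}$ and then sets the variables of level $\ell$ to zero. These operators commute, and their product is $\langle\cdot\rangle$. Also, $E_\ell$ commutes with multiplication by anything that has no variable of level $\ell$. Thus
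$$\langle\exp W\rangle=\exp(W_0)\prod_{\rho\le kn}F_\rho,
\qquad F_\rho=\langle\exp W_\rho\rangle.\tag{4}$$

**Reduction modulo primes.** Each vertex has at most $k$ neighbours and $O(1)$ possible structures on them, so $a_{\mathcal C}(\mathbf n)\le n^{O(n)}$. The primes $p$ with $n^2<p\le2n^2$ have product $\exp((1+o(1))n^2)$. By the Chinese remainder theorem, it suffices to work modulo each of these primes.

In every term that arises, the $y$-degree is at most $k$ times the $t$-degree, and hence at most $kn$. All denominators therefore have prime factors at most $kn$, and are invertible modulo $p$.

Truncated series in $t$ have only $n^{O(1)}$ coefficients. So, up to polynomial overhead, (4) reduces the problem to computing one series $F_\rho$ modulo one prime $p$.

**Eliminating the levels in order.** Let $\ell_1<\dots<\ell_m$ be the levels at most $kn$ with rough part $\rho$. Let $V_i$ be the sum of the terms of $W_\rho$ whose least level is $\ell_i$. Compute
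$$R_0=1,\qquad R_i=E_{\ell_i}\big(R_{i-1}\exp V_i\big).$$
No $V_j$ with $j>i$ involves level $\ell_i$, so $R_m=F_\rho$.

At step $i$, all levels below $\ell_i$ have been eliminated. By Lemma 6(i), no level above $k\ell_i$ has been introduced. By Lemma 6(ii), the step involves only $O((\log n)^{d-1})$ variables, including the $t_c$. Every exponent is at most $kn$, so the number of possible monomials is
$$(kn+1)^{O((\log n)^{d-1})}=\exp O((\log n)^d).$$
The step consists of $n^{O(1)}$ additions, multiplications and differentiations of such polynomials over $\mathbb F_p$. This proves Theorem 1. ∎

*Proof of Corollary 2.* There are at most $\pi(k-1)$ critical primes. To prescribe a degree sequence, colour each vertex by its degree.

For loopless $G$-graphs, subdivide each edge once, using a new colour. This gives the simple graphs in which each new vertex has two old neighbours and no others, and each old vertex has only new neighbours and carries a $G$-structure on them. If loops are allowed, subdivide twice instead, so that each new vertex has one old and one new neighbour. Both constructions are bijections on isomorphism classes. They add at most $kn$ vertices, and these have degree two, so they add no critical prime.

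Finally, the connected counts $b(\mathbf n)$ are recovered in polynomial time from
$$\sum_{\mathbf n} a_{\mathcal C}(\mathbf n)t^{\mathbf n}=\prod_{\mathbf n\ne0}(1-t^{\mathbf n})^{-b(\mathbf n)}.\qquad ∎$$

## 4. Theorem 3: (c) implies (a)

By Section 3, it suffices to compute $[t^{\mathbf n}]F_\rho$ modulo $p$. We reduce this to $n^{O(1)}$ evaluations of one #P function on inputs of length $O(\log n)$.

Let $z\ge1$ be the number of variables whose level is at most $kn$ and has rough part $\rho$. In multi-index notation, write $W_\rho$ and the corresponding part of $D$ as
$$\sum_{i=1}^g w_i\,t^{\alpha_i}y^{\nu_i}
\qquad\text{and}\qquad\sum_{i=g+1}^r w_i\,\partial^{\nu_i}.$$
By Lemma 6, $r$ and $z$ are $O((\log n)^d)$. Each level occurs in $O(1)$ polynomials $T_s$, so these terms can be listed modulo $p$ in time $(\log n)^{O(1)}$.

Expanding both exponentials gives
$$[t^{\mathbf n}]F_\rho=\sum_{u,h}\ \prod_{i=1}^r\frac{w_i^{u_i}}{u_i!}\prod_{j=1}^z h_j!\,.$$
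The sum runs over $u\in\mathbb N^r$ and $h\in\mathbb N^z$ such that
$$\sum_{i\le g}u_i\alpha_i=\mathbf n,\qquad \sum_{i\le g}u_i\nu_i=h=\sum_{i>g}u_i\nu_i .$$
These conditions force $|h|\le kn$ and $|u|\le n+kn/2$. Group the terms by $U=|u|$ and $H=|h|+z-1$. For large $n$, both are less than $p-1$. Each group contributes $(H!/U!)\,S_{U,H}$, where
$$S_{U,H}=\sum_{u,h}\Big(\prod_i w_i^{u_i}\Big)\cdot\frac{U!}{\prod_i u_i!}\cdot\frac{\prod_jh_j!}{H!}.\tag{5}$$

We have no way to evaluate the factorials in (5) in time $(\log n)^{O(1)}$. We remove them using two identities in $\mathbb F_p$, with the convention $0^0=1$:
$$\frac{U!}{\prod u_i!}=(-1)^r\sum_{x\in(\mathbb F_p^\times)^r}(x_1+\dots+x_r)^U\prod_i x_i^{-u_i},\tag{6}$$
$$\frac{\prod h_j!}{H!}=-\sum_{M=1}^{p-1}M^{-H}\sum_{v\in\mathbb N^z,\ |v|=M}\ \prod_jv_j^{h_j}.\tag{7}$$

For $|e|<p-1$, the sum $\sum_{x\in\mathbb F_p^\times}x^e$ is $-1$ if $e=0$ and is $0$ otherwise. This proves (6).

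For (7), write $v_j^{h_j}$ as $h_j!\binom{v_j}{h_j}$ plus an integer combination of the $\binom{v_j}{i}$ with $i<h_j$, and use
$$\sum_{|v|=M}\prod_j\binom{v_j}{i_j}=\binom{M+z-1}{i_1+\dots+i_z+z-1}.$$
This shows that the inner sum in (7) is a polynomial in $M$ of degree $H$, with $p$-integral coefficients and leading coefficient $\prod h_j!/H!$. The outer sum extracts that coefficient.

Substitute (6) and (7) into (5). Then $S_{U,H}$ is a sum over tuples $(u,h,x,v)$ of $(\log n)^{O(1)}$ bits. The constraints on a tuple can be checked in time $(\log n)^{O(1)}$. Its summand can be computed modulo $p$ in the same time, by repeated squaring.

Consider the nondeterministic machine that takes $(n,p,\rho,\mathbf n,U,H)$ in binary and guesses a tuple. It rejects if the constraints fail. Otherwise it computes the summand as an integer in $[0,p-1]$ and accepts along exactly that many paths. This machine defines a #P function whose value is congruent to $S_{U,H}$.

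The input has length $O(\log n)$, so under (c) each evaluation takes time $\exp O((\log n)^\beta)$. We need $n^{O(1)}$ evaluations, and (a) follows. ∎

## 5. Theorem 3: (b) implies (c)

Since (a) trivially implies (b), this section completes the proof of Theorem 3. We encode a computation as a tiling of a cube. We then represent the point $x$ of the cube by a cycle of length $\prod q_i^{x_i}$, for fixed primes $q_i$.

### Tilings

The *frame* of a point $x$ in a box $\prod_{i=1}^h\{0,\dots,L_i\}$ is
$$(\xi,I,J)=\big(x\bmod 6,\ \{i:x_i=0\},\ \{i:x_i=L_i\}\big).$$
A *tiling system* is a finite set of tiles, each carrying a frame and a bit, together with binary relations $R_1,\dots,R_h$ on the tiles. A *tiling* of a box assigns to each point $x$ a tile $\tau_x$ carrying the frame of $x$, such that $(\tau_x,\tau_{x+e_i})\in R_i$ for every edge $(x,x+e_i)$ of the box. Its *word* is the sequence of bits along the first coordinate axis.

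**Lemma 7.** *For each function $f$ in #P, there is a tiling system with the following property. For every binary word $w$ of length $N\ge2$, the cube $\{0,\dots,N-1\}^h$ has exactly $f(w)$ tilings with word $w$.*

*Proof.* For some constant $b$, the number $f(w)$ counts the accepting computations of a one-tape nondeterministic machine that halts in fewer than $N^b$ steps. Let accepting configurations repeat unchanged.

Use the standard $N^b\times N^b$ computation tableau. Each cell records its tape symbol and, if the head is present, the state and the chosen transition. It also holds a copy of these data for its horizontal neighbours. Accepting computations on inputs of length $N$ then correspond bijectively to arrays satisfying fixed conditions on adjacent pairs of cells, on border cells, and on the first row. The first $N$ cells of that row hold the input and the others are blank.

Traverse $\{0,\dots,N-1\}^b$ in reflected Gray code order. This path starts at $0$. From $x$ it moves to $x+(-1)^{x_{i+1}+\dots+x_b}e_i$, for the least $i$ that keeps the point in the cube. It visits every point once, and its first $N$ points form the first axis. The frame of a point determines the next move. It also determines whether the point is first, last, or among the first $N$.

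Set $h=2b$. Index the columns of the tableau by this path in the first $b$ coordinates, and the rows by this path in the last $b$ coordinates. Let a tile consist of a frame and the contents of a cell. Its bit is $1$ exactly when the tape symbol is $1$. Every tableau condition becomes a condition on one tile or on two adjacent tiles, and these conditions do not depend on $N$. ∎

Fix such a system for $f$. After deleting tiles and pairs that can never be used, we may assume that tiles with $I=\{1,\dots,h\}$ have $\xi=0$, and that the frames of every pair $(\tau,\tau')\in R_i$ satisfy
$$\xi'=\xi+e_i,\qquad I'=I\setminus\{i\},\qquad J=J'\setminus\{i\}.\tag{8}$$

### The local class

Choose distinct primes $q_1,\dots,q_h$. Put $k=h+\sum q_i$, and choose a prime $P>k$.

For each $i$, we build a finite set $\Omega_i$. Each element $\theta$ carries an integer $l(\theta)\in[1,q_i]$ and a $P$-th root of unity $\omega(\theta)$. For each $l\in[1,q_i]$, consider the integer
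$$c_l=(-1)^{l-1}\binom{q_i}{l}\frac{q_i!}{l}.$$
If $c_l>0$, include $c_l$ elements with data $(l,1)$. If $c_l<0$, include $|c_l|$ elements with data $(l,\omega)$ for each primitive $P$-th root $\omega$.

When $P\nmid a$, the $a$-th powers of the primitive roots sum to $-1$. So for $P\nmid a$ and $1\le z\le q_i$,
$$\sum_{\theta\in\Omega_i}\omega(\theta)^a\,l(\theta)^z
=q_i!\sum_{l=1}^{q_i}(-1)^{l-1}\binom{q_i}{l}l^{z-1}
=\begin{cases}q_i!&z=1,\\0&z>1.\end{cases}\tag{9}$$
The last equality holds because the $q_i$-th finite difference of $l^{z-1}$ vanishes.

Consider a simple graph with a tile on each vertex. If $v,v'$ are adjacent and their ordered pair of tiles lies in $R_i$, call $v$ an *$i$-parent* of $v'$, and $v'$ an *$i$-child* of $v$. By (8), each edge has at most one such description. Call the graph *legal* if every edge has such a description and every vertex, with frame $(\xi,I,J)$, has

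- exactly one $i$-parent for each $i\notin I$, and
- exactly $q_i$ $i$-children for each $i\notin J$.

By (8), a vertex has no other parents or children. Its degree is therefore at most $k$.

A *colour* consists of a tile, an element $\theta_i\in\Omega_i$ for each $i\notin J$, and an integer $\lambda_i\in[1,q_i]$ for each $i\notin I$. Let $\mathcal C$ consist of the coloured graphs that are legal and satisfy
$$\lambda_i(v')\le l(\theta_i(v))\quad\text{whenever }v'\text{ is an }i\text{-child of }v.$$
This is a plain local class. The *weight* of a $\mathcal C$-graph is the product of $\omega(\theta_i(v))$ over all $v$ and all $i\notin J(v)$.

We name three sorts of vertex:

- a *root* has $I=\{1,\dots,h\}$;
- a *top* vertex has $J=\{1,\dots,h\}$;
- a *marked* vertex has bit $1$ and $I\supseteq\{2,\dots,h\}$.

Given $w=w_0\cdots w_{N-1}$, put $m_x=\prod_iq_i^{x_i}$ and
$$n=\sum_{x\in\{0,\dots,N-1\}^h}m_x=e^{O(N)}.$$
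Let $Z(w)$ be the total weight of the isomorphism classes of connected $\mathcal C$-graphs that have $n$ vertices, exactly one root, $\prod_iq_i^{N-1}$ top vertices, and $\sum_jw_jq_1^j$ marked vertices.

**Lemma 8.** *We have $Z(w)=K_Nf(w)$, where*
$$K_N=\prod_{(x,\,x+e_i)}(m_x\,q_i!)\Big/\prod_xm_x>0 .$$
*The products run over the edges and the points of the cube, respectively.*

*Proof.* By the weighted Burnside lemma, $n!\,Z(w)$ is the total weight of the pairs consisting of such a graph on $\{1,\dots,n\}$ and an automorphism $\sigma$ of it. Fix $\sigma$ and the underlying legal graph $\Gamma$ with its tiles. We first sum over the $\sigma$-invariant choices of the $\theta_i$ and $\lambda_i$.

The root is fixed by $\sigma$. If a vertex lies in a cycle of length $a$, then each neighbour lies in a cycle whose length divides $aj$ for some $j\le k$. Since $\Gamma$ is connected, no cycle length is divisible by $P$.

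Let $C$ be a cycle of length $a$, and let $i\notin J(C)$. The $i$-children of its vertices form $z$ cycles, where $1\le z\le q_i$. Summing over $\theta_i$ on $C$, and over $\lambda_i$ on these $z$ cycles, gives the left side of (9). Since $i$-parents are unique, the choices for different pairs $(C,i)$ are independent.

Hence $(\sigma,\Gamma)$ contributes zero unless $z=1$ for every $(C,i)$. In that case call the pair *good*. A good pair contributes $\prod_{(C,i)}q_i!$.

We now classify the good pairs. The $i$-children of a cycle $C$ form one cycle, of length $q_i|C|$. Passing to a parent cycle thus decreases the length, so repeating this step must end at the root. Consequently, every cycle $C$ is reached from the root by child steps. If $x_i$ of these steps have direction $i$, then $|C|=m_x$. By unique factorization, $C$ determines $x$. By (8), its tile has $\xi=x\bmod6$ and $I=\{i:x_i=0\}$.

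There is at most one cycle $C_x$ for each $x$. For $x=0$ it is the root. If $x_i>0$, it has an $i$-parent cycle, so by induction it is the unique $i$-child cycle of $C_{x-e_i}$. This also shows that the set $S$ of vectors that occur is closed downwards.

For $x\in S$, we have $x+e_i\in S$ if and only if $i\notin J(C_x)$. By (8), steps in directions other than $i$ do not change whether $i\in J$. Thus, for $x\in S$,
$$x+e_i\in S\iff(x_i+1)e_i\in S.$$
It follows that $S$ is a box $\prod\{0,\dots,L_i\}$, and that the tiles on the cycles $C_x$ form a tiling of it.

There are $\prod q_i^{L_i}$ top vertices, which forces every $L_i=N-1$. By uniqueness of expansions in base $q_1$, the number of marked vertices forces the word of the tiling to be $w$.

Conversely, fix a tiling of the cube with word $w$. The lengths $m_x$ are distinct, so there are $n!/\prod m_x$ permutations $\sigma$ with these cycle lengths. For each edge $(x,x+e_i)$, the parent map $C_{x+e_i}\to C_x$ can be any of the $m_x$ maps that commute with $\sigma$. These choices give every good pair with this tiling exactly once, and each choice gives a good pair. Each tiling therefore contributes $n!\,K_N$. ∎

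Now assume (b). We can compute all $a_{\mathcal C}(\mathbf n)$ with $|\mathbf n|\le n$ in time $\exp O(N^\beta)$. Let $A_0(t)$ and $A_1(t)$ be the parts of their generating function that count graphs with no root and with exactly one root.

A graph with one root is uniquely the disjoint union of a connected graph with one root and a graph with no root. So $A_1/A_0$ counts the connected graphs with one root. The weight, and the remaining conditions defining $Z(w)$, depend only on the number of vertices of each colour.

Thus $Z(w)$, and then $f(w)=Z(w)/K_N$, can be computed in a further $n^{O(1)}$ bit operations, using exact arithmetic in the fixed ring $\mathbb Z[e^{2\pi i/P}]$. This proves (c). ∎

## 6. Proof of Theorem 4

Let a permutation $\sigma$ have $m_b$ cycles of length $b$. Define the linear forms
$$M_a=\sum_{b:\ a\mid b}m_b,\qquad X_a=\sum_{b\mid a}b\,m_b .$$
Thus $X_a$ counts the fixed points of $\sigma^a$. By Burnside's lemma, both numbers in Theorem 4 have the form
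$$\sum_{m:\ \sum_b bm_b=n}\ \prod_{a=1}^n\Phi_a,\qquad
\Phi_a=\frac{f_a(M_a)\;g_a(X_a,X_{2a},\dots,X_{ka})^{m_a}}{a^{m_a}\,m_a!},\tag{10}$$
where $f_a$ and $g_a$ take integer values computable in time $n^{O(1)}$. We check this in each case.

**Graphs.** The number of orbits of $\sigma$ on vertex pairs is
$$\sum_{\{C,C'\}}\gcd(|C|,|C'|)+\sum_C\lfloor|C|/2\rfloor .$$
Since $\gcd(b,b')=\sum_{a\mid b,\ a\mid b'}\varphi(a)$, we may take $k=1$, $f_a(M)=2^{\varphi(a)\binom M2}$ and $g_a=2^{\lfloor a/2\rfloor}$.

**$G$-digraphs.** For one vertex in each $a$-cycle, we choose a set of out-neighbours with a $G$-structure on it, fixed by $\sigma^a$. Let $c_j$ be the number of $j$-cycles of $\sigma^a$. The equations $X_{ja}=\sum_{i\mid j}i\,c_i$ determine $c_1,\dots,c_k$. Take $f_a=1$ and
$$g_a=\sum_\mu\operatorname{fix}G[\mu]\binom{c_1-\epsilon}{\mu_1}\prod_{j=2}^k\binom{c_j}{\mu_j},$$
where $\epsilon=1$ if loops are forbidden and $\epsilon=0$ otherwise.

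**Evaluating (10).** Choose $\gamma<\delta<1/4$, and put
$$R=e^{\delta\sqrt{\log n\log\log n}},\qquad S=\sqrt n/R,\qquad L=\sqrt n\,R,\qquad K=kR^2.$$
Call $a$ *small* if $a\le S$, *middle* if $S<a\le L$, and *large* if $a>L$. A permutation has at most $n/L=S$ large cycles. So we can enumerate the values of $m_a$ for all small and large $a$ in $(n+1)^{O(S)}$ ways. Fix one such choice, of total size at most $n$.

Put two middle integers in the same *block* if they become equal when all prime factors at most $K$ are removed. Each block has at most $\Psi(L,K)$ elements, where $\Psi(L,K)$ counts the positive integers up to $L$ with no prime factor above $K$.

If $a$ is middle, then $\Phi_a$ depends only on the fixed values and on the $m_b$ with $b$ in the block of $a$. To see this, let $b$ be middle. If $m_b$ occurs in $M_a$, then $b/a$ is an integer less than $L/S\le K$. If $m_b$ occurs in $X_{ja}$ with $j\le k$, then $ja/b$ is an integer less than $kL/S=K$. In both cases $a$ and $b$ lie in the same block.

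The other factors $\Phi_a$, and the size constraint, are determined by the fixed values and the following $O(S)$ linear forms:

- the total size $\sum_b bm_b$;
- $M_a$ and $X_a,\dots,X_{ka}$, for each small $a$;
- $X_a,\dots,X_{ka}$, for each large $a$ with $m_a>0$.

Each form takes a value in $[0,n]$ whenever the total size is at most $n$.

Process the blocks one at a time, keeping a table of total weights indexed by the partial values of these forms. For each block, try every assignment of its variables. Multiply by the factors $\Phi_a$ of that block and update the forms, discarding assignments whose total size exceeds $n$. At the end, take the entries of total size $n$, multiply by the remaining factors, and add.

The table has $(n+1)^{O(S)}$ entries. Each is a rational number of polynomial bit length whose denominator divides $n!$. The total time is therefore
$$\exp O\big((S+\Psi(L,K))\log n\big).$$

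Canfield, Erdős and Pomerance [CEP] proved that $\Psi(x,y)=x\,u^{-(1+o(1))u}$ as $u=\log x/\log y\to\infty$, uniformly for $y\ge(\log x)^2$. For $x=L$ and $y=K$,
$$u\log u=\Big(\frac1{8\delta}+o(1)\Big)\sqrt{\log n\log\log n}.$$
Hence $\Psi(L,K)=\sqrt n\,R^{\,1-1/(8\delta^2)+o(1)}$. Since $\delta<1/4$, this is at most $S$ for large $n$. The time is thus $\exp O(\sqrt n\,\log n/R)$. Since $\delta>\gamma$, Theorem 4 follows. ∎
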